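\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Base points on Fano-Mori contractions]{Base points on Fano-Mori contractions of high nef-value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to Z$ be a local contraction of an $n$-fold with canonical singularities, supported by $K_X+\tau L$ with $L$ an $f$-ample Cartier divisor and $\tau>n-3\ge 0$. For $X$ terminal and $n\ge4$, Andreatta and Tasin showed that a general member of $|L|$ is terminal.

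We prove that $L$ has no base points at all if $\dim Z\ge 2$, in particular if $f$ is birational. The statement fails for $\tau=n-3$, for log terminal singularities and for $\dim Z=1$. When $\dim Z\le1$ we characterize the base points, except on Fano varieties with $(\tau-n+3)^2L^n\le4$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to Z$ be a local contraction of a variety of dimension $n\ge3$ (see Section \ref{notation}), supported by $K_X+\tau L$ for an $f$-ample Cartier divisor $L$. To study $f$ by induction on $n$ one cuts $X$ with members of $|L|$. The difficulty lies in the base locus $\Bs|L|$, where Bertini's theorem gives no information.

Andreatta and Wi\'sniewski \cite[Theorem 5.1]{AW93} proved that there are no base points on fibres of dimension less than $\tau+1$, or at most $\tau+1$ if $f$ is birational. This covers all birational contractions with $\tau\ge n-2$. For $\tau>n-3$, Andreatta and Tasin showed that $\dim\Bs|L|\le1$ and that, if $X$ is terminal and $n\ge4$, a general member of $|L|$ is still terminal \cite[Proposition 3.3.4 and Theorem 1.1]{AT16}. Both facts are used in the description of divisorial contractions in \cite{AT16} and \cite{An18}.

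We show that, when $\dim Z\ge2$, the base locus is in fact empty in this whole range. We allow canonical singularities and we do not ask $K_X$ and $L$ to be proportional: it is enough that
$$A:=-(K_X+(n-3)L)$$
be $f$-ample. For a contraction supported by $K_X+\tau L$ this means $\tau>n-3$.

\begin{theorem}\label{free}
Let $f:X\to Z$ be a local contraction, where $X$ has canonical singularities and dimension $n\ge3$. Let $L$ be an $f$-ample Cartier divisor such that $A$ is $f$-ample. If $\dim Z\ge2$, then $\Bs|L|=\emptyset$.
\end{theorem}

For instance, on a birational Fano-Mori contraction of a canonical threefold every $f$-ample Cartier divisor is relatively free, whatever the index of $K_X$.

The theorem is sharp. In every dimension $n\ge 3$ base points appear if $\tau=n-3$, if $X$ is only log terminal, or if $\dim Z=1$. Nor can one replace $\tau>n-3$ by the condition that all fibres have dimension less than $\tau+2$, even for birational contractions of terminal fourfolds. Examples are given at the end of the paper.

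The next result deals with the remaining contractions. If $Z$ is a point we set $\delta:=A^2\cdot L^{n-2}$. This is a positive integer, because $X$ is Gorenstein in codimension two.

\begin{theorem}\label{rest}
Let $X$, $f$ and $L$ be as in Theorem \ref{free}, but with $\dim Z\le1$.
\begin{itemize}
\item[A)] Suppose that $Z$ is a curve, or that $Z$ is a point and $\delta\ge5$. Then $x\in\Bs|L|$ if and only if $x$ is a smooth point of an integral projective Gorenstein curve $D\subset X$ with
$$A\cdot D=1,\qquad L_{|D}\cong\omega_D(x).$$
Both $X$ and a general member of $|L|$ are smooth along $\Bs|L|$. If $Z$ is a curve, a fibre which meets $\Bs|L|$ meets it in one point and has the form $mF_0$, with $F_0$ a prime divisor and $A\cdot L^{n-2}\cdot F_0=1$.
\item[B)] Suppose that $Z$ is a point and $\delta\le4$. At a base point, the surface cut out by $n-2$ general members of $|L|$ is smooth, or has a Du Val singularity $A_{g-1}$ with $g\delta\le4$, or has a singularity $\frac14(1,1)$. The last case requires $\delta=1$.
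\end{itemize}
\end{theorem}

We do not classify the varieties with base points in case B. Nevertheless we obtain an extension of \cite[Theorem 1.1]{AT16} to dimension three, and a freeness criterion which involves only the nef-value.

\begin{corollary}\label{cor}
Let $X$, $f$ and $L$ be as above, with $Z$ of any dimension, and let $X'\in|L|$ be general.
\begin{enumerate}
\item $X'$ is canonical, unless $X$ is a Fano threefold with $\delta=1$. If $X$ is terminal then so is $X'$, unless $X$ is a Fano threefold with $\delta\le2$.
\item If $f$ is supported by $K_X+\tau L$ and $2/(\tau-n+3)$ is not an integer, then $\Bs|L|=\emptyset$.
\end{enumerate}
\end{corollary}

For Gorenstein Fano threefolds and $L=-K_X$, base loci were determined by Shin \cite{Sh89} and by Jahnke and Radloff \cite{JR06}; Mella \cite{Me99} treated the general member on Mukai varieties. The main issue here is the presence of points of higher index.

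We first cut $X$ down to a surface by the method of \cite{Me99,Am99,AT16}. We then apply Reider's construction \cite{Re88}. Its extension to singular surfaces is due to Sakai \cite{Sa90} and Langer \cite{La99}, and in the relative case we combine it with the duality argument on curves of \cite{CFHR99}. Inequalities of Reider type do not suffice, since $A$ may have very small degree on a curve. The additional idea is to perform the construction at a base point with the largest local fundamental group. The other points of higher index then contribute only integers to the relevant intersection number.

\section{Notation}\label{notation}

We work over $\C$, with the terminology of \cite{KM98}. A \emph{local contraction} is a projective surjective morphism $f:X\to Z$ of normal varieties, with connected fibres and $Z$ affine, possibly a point. Thus $f$-ample divisors are ample. We say that $f$ is \emph{Fano-Mori} if $-K_X$ is ample, and \emph{supported by} $K_X+\tau L$ if this divisor is numerically trivial over $Z$.

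We write $\fb$ for the base ideal of $|L|$. General members are taken in a sufficiently large finite dimensional subspace $V\subset H^0(X,L)$. Precisely, $V$ generates $H^0(X,L)$ over $\cO(Z)$ and contains $s,sz_1,\dots,sz_N$, where $s$ is a nonzero section and the $z_i$ generate the algebra $\cO(Z)$. Our standing assumption is the following.
\begin{enumerate}
\item[$(\star)$] $f:X\to Z$ is a local contraction, $X$ is canonical of dimension $n\ge3$, $L$ is an ample Cartier divisor and $A=-(K_X+(n-3)L)$ is ample.
\end{enumerate}

Besides Kawamata-Viehweg vanishing we use the following results.
\begin{itemize}
\item[(a)] \emph{Non-vanishing.} Let $(G,\Delta)$ be a projective klt pair and $L$ an ample Cartier divisor with $K_G+\Delta\equiv-rL$, where $r>-1$ and $r>\dim G-3$. Then $H^0(G,L)\ne0$. See \cite[Theorem 3.1]{Ka00} for $\dim G\le2$ and the main theorem of \cite{Am99} otherwise.
\item[(b)] \emph{Minimal centres.} Let $(X,B)$ be an lc pair, projective over an affine variety, and $W$ a minimal lc centre. Then $W$ is normal, and $H^0(X,L)\to H^0(W,L)$ is onto if $L$ is Cartier and $L-K_X-B$ is ample \cite[Theorems 9.1 and 11.1]{Fu11}. If $W$ is projective, then $(K_X+B)_{|W}\sim_\Q K_W+B_W$ for a klt pair $(W,B_W)$. This is \cite[Theorem 1.2]{FG12}, applied to an lc compactification \cite[Corollary 1.2]{HX13}.
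\item[(c)] \emph{Bogomolov's inequality.} On a projective surface with quotient singularities, a reflexive sheaf of rank two which is slope semistable for an ample divisor satisfies $\hat c_1^{\,2}\le4\hat c_2$, where $\hat c_i$ are the orbifold Chern classes \cite[Lemma 6.5]{KMM94}.
\end{itemize}

Let $S$ be a surface with quotient singularities and $y\in S$. Analytically $(S,y)\cong(\C^2,0)/G_y$, with $G_y\subset GL_2(\C)$ acting freely outside the origin. We call $\C^2\to\C^2/G_y$ the \emph{local cover} and put $g_y:=|G_y|$. The index of $K_S$ at $y$ is the order of $\det(G_y)$, so it divides $g_y$.

For Weil divisors $C,C'$ without common components, $(C\cdot C')_y$ is $1/g_y$ times the intersection multiplicity of their pull-backs to the local cover. It is an integer if $C$ or $C'$ is Cartier. Hence it induces a bilinear form $\langle\ ,\ \rangle_y$ on the local class group, with values in $\Q/\Z$. For Weil divisors $N$ and $D$, the latter with projective support, we have
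\begin{equation}\label{link}
N\cdot D\equiv\sum_{y\in D}\langle N,D\rangle_y\pmod\Z .
\end{equation}

\section{Good surface sections}

The first two lemmas adapt the arguments of \cite[Section 3]{AT16} to $(\star)$.

\begin{lemma}\label{lct}
Assume $(\star)$. Then $\fb\neq0$ and $\mathrm{lct}(X,\fb)>n-2$.
\end{lemma}

\begin{proof}
Choose a rational $t>n-3$ with $-(K_X+tL)$ ample. Let $\Delta$ be $1/k$ times a general member of $|-k(K_X+tL)|$, with $k>n$ sufficiently divisible. By (a), $L$ has a nonzero section on the general fibre of $f$, so $\fb\ne0$.

Suppose that $c:=\mathrm{lct}(X,\fb)\le n-2$. Let $B$ be $c/k$ times the sum of $k$ general members of $|L|$. By Bertini's theorem on a log resolution of $\fb$, the pair $(X,\Delta+B)$ is lc but not klt, and its lc centres lie in $\Bs|L|$. Let $W$ be a minimal one. The $k$ Cartier divisors which make up $B$ all contain $W$. The sum of their coefficients is therefore at most the codimension of $W$, by \cite[Theorem 18.22]{Ko92} on a general transversal slice. Thus $\dim W\le n-c$.

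Let $G$ be a connected component of a general fibre of $W\to f(W)$. Cutting $X$ with the pull-backs of $\dim f(W)$ general hyperplane sections of $Z$, we get an lc pair which has $G$ as a minimal centre. By (b) there is a klt pair $(G,B_G)$ with $K_G+B_G\equiv-(t-c)L$. Since $t-c>-1$ and $t-c>\dim G-3$, (a) gives $H^0(G,L)\ne0$. Hence $f_*(L_{|W})\ne0$, that is $H^0(W,L)\ne0$. As $L-(K_X+\Delta+B)\sim_\Q(1+t-c)L$ is ample, these sections extend to $X$ by (b). This contradicts $W\subset\Bs|L|$.
\end{proof}

\begin{lemma}\label{slice}
Assume $(\star)$ and $\Bs|L|\ne\emptyset$. Let $X'\in|L|$ be general and $L'=L_{|X'}$.
\begin{enumerate}
\item $X'$ is irreducible, normal and log terminal, and $\Bs|L'|=\Bs|L|$.
\item Outside $\Bs|L|$, the variety $X'$ is canonical, and terminal if $X$ is. For $n\ge4$ the same holds on all of $X'$.
\item $\dim f(X')=\min\{\dim Z,n-1\}$, and $X'\to Z$ has connected fibres if $\dim Z\le1$.
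\end{enumerate}
\end{lemma}

\begin{proof}
On a log resolution $\mu:\widetilde X\to X$ of $\fb$ write
$$K_{\widetilde X}=\mu^*K_X+\sum a_iE_i,\qquad \mu^*X'=\widetilde X'+\sum r_iE_i,$$
where $\widetilde X'$ is a general member of a free system. Lemma \ref{lct} says that $a_i+1>(n-2)r_i$ for all $i$. So $|L|$ has no fixed components and $(X,X')$ is plt. In particular $X'$ is normal \cite[Proposition 5.51]{KM98}, and the discrepancies of $\widetilde X'\to X'$ are among the numbers $a_i-r_i>-1$, with $E_i$ exceptional. If $\mu(E_i)\not\subset\Bs|L|$, then $r_i=0$. If $r_i\ge1$ and $n\ge4$, then $a_i-r_i>r_i-1\ge0$. This proves (2).

Since $-K_X$ is ample, $H^1(X,\cO_X)=0$. Thus all sections of $L'$ extend, and the base loci agree.

If $Z$ is a point, $X'$ is connected, hence irreducible. Otherwise the rational map defined by $V$ has image of dimension at least two: $f$ factors through it, and $X'$ is not contained in finitely many fibres when $Z$ is a curve. So $X'$ is irreducible by Bertini's theorem.

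Finally, $X'$ moves and meets every fibre of positive dimension, which gives the value of $\dim f(X')$. If $\dim Z\le1$, the general fibre of $f$ has dimension at least two, so its ample divisors are connected. As $Z$ is normal, (3) follows.
\end{proof}

\begin{proposition}\label{surface}
Assume $(\star)$ and $\Bs|L|\ne\emptyset$. Then $n-2$ successive general members of $|L|$ cut out a surface $S$ with quotient singularities such that:
\begin{enumerate}
\item $\Bs|L_{|S}|=\Bs|L|$, and $M:=L_{|S}-K_S\sim_\Q A_{|S}$ is ample;
\item $\dim f(S)=\min\{\dim Z,2\}$, and $S\to Z$ has connected fibres if $\dim Z\le1$;
\item every point at which $K_S$ is not Cartier is a base point;
\item $\langle K_S,K_S\rangle_y=0$ for every $y\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n\ge4$, the Stein factorization of $X'\to Z$ satisfies $(\star)$, with $A$ replaced by $A_{|X'}$. Repeating Lemma \ref{slice} we reach a canonical threefold $Y$, and then a log terminal surface $S\subset Y$ which is canonical outside $\Bs|L|$. This gives (1)--(3).

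To prove (4), replace $Y$ by an affine neighbourhood of $y$ on which $S$ is principal and $K_Y$ is Cartier outside $y$. This is possible because $Y$ is canonical, hence Gorenstein in codimension two. Let $H_1,H_2\in|-K_Y|$ be general. This system is free outside $y$, so $H_1\cap H_2\cap S$ is finite and $H_{i|S}\in|-K_S|$. Moreover the $1$-cycle $\Gamma=H_1\cdot H_2$ has integral coefficients, since the $H_i$ are Cartier at its generic points. As $S$ is Cartier,
$$(H_{1|S}\cdot H_{2|S})_y=(S\cdot\Gamma)_y\in\Z.\qedhere$$
\end{proof}

\section{Base points}

We begin with the form of Reider's theorem that we need. It gives an equality, with information on each local term.

\begin{proposition}\label{reider}
Let $S\to T$ be a local contraction of a surface with quotient singularities. Let $L$ be a Cartier divisor with $M=L-K_S$ ample, and let $x\in\Bs|L|$. If $T$ is a point, assume $M^2>4/g_x$. Then there are an effective Weil divisor $D$ through $x$, supported in a fibre, and integers $\ell_y\ge0$, almost all zero, such that
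\begin{equation}\label{main}
\frac12\,M\cdot D<(M-D)\cdot D=\frac1{g_x}-\sum_{y\in D}\frac{\ell_y}{g_y}.
\end{equation}
Moreover:
\begin{enumerate}
\item for $y\in D\setminus\{x\}$ we have $\ell_y/g_y=(D\cdot D_y)_y$, where $D_y\sim K_S+D$ is a germ of an effective divisor with no component in common with $D$; in particular, if $\ell_y=0$ then $K_S+D$ is Cartier at $y$;
\item if $g_x=1$, $K_S$ is Cartier and all $\ell_y$ vanish, then $D$ is Cartier, it is smooth at $x$, and $L_{|D}\cong\omega_D(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We look for an extension
\begin{equation}\label{ext}
0\to\omega_S\xrightarrow{\ \eta\ }\cV\to\fm_x\cO_S(L)\to0
\end{equation}
which does not split near $x$. Away from $x$ it splits locally. At $x$ the local extensions form the one dimensional space $\Ext^2(\C_x,\omega_S)$. A non-split one is the $G_x$-invariant part of the Koszul complex
$$0\to\Omega^2_{\C^2}\to\Omega^1_{\C^2}\to\fm_0\to0,$$
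since its middle term is reflexive. Thus any such $\cV$ is reflexive, and on the local cover $\eta$ has a simple zero over $x$.

\medskip
\emph{Step 1: construction of $\cV$ and $D$ when $T$ is a point.} The map $\Ext^2(\C_x,\omega_S)\to\Ext^2(\cO_S(L),\omega_S)$ is dual to evaluation at $x$, so it vanishes. Hence \eqref{ext} exists. The reflexive twist $\cV(-K_S)$ has $\hat c_1=M$, and its section $\eta$ shows that $\hat c_2=1/g_x$. By (c) there is a saturated subsheaf $\mathcal N\subset\cV$ of rank one with
$$\mathcal N\cdot M>\tfrac12(K_S+L)\cdot M>K_S\cdot M.$$
It is not contained in $\omega_S$, so it injects into $\fm_x\cO_S(L)$. Therefore $\mathcal N=\cO_S(L-D)$ with $D$ effective and $x\in D$. The first inequality reads $M^2>2M\cdot D$, and the Hodge index theorem gives $D^2\le(M\cdot D)^2/M^2<\frac12M\cdot D$.

\medskip
\emph{Step 2: construction of $\cV$ and $D$ when $\dim T>0$.} The fibre through $x$ is a connected curve, since $x$ is a base point. By the theorem on formal functions there is an effective divisor $C$, supported on this fibre and containing $x$, such that all sections of $\cO_C(L)$ vanish at $x$. By duality on the Cohen-Macaulay curve $C$, the map $\Ext^1_C(\C_x,\omega_C)\to\Ext^1_C(\cO_C(L),\omega_C)$ is zero. So there is a homomorphism $\phi:\fm_x\cO_C(L)\to\omega_C$ which does not extend to $\cO_C(L)$ near $x$. Define \eqref{ext} by pulling back
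$$0\to\omega_S\to\cO_S(K_S+C)\to\omega_C\to0$$
along the map $\fm_x\cO_S(L)\to\omega_C$ induced by $\phi$. A splitting near $x$ would lift this map to the reflexive sheaf $\cO_S(K_S+C)$. The lift would extend to $\cO_S(L)$ and give an extension of $\phi$. Hence there is no such splitting.

The subsheaf $\cO_S(L-C)$ maps to zero in $\omega_C$, so it lifts to $\cV$. Its saturation is $\cO_S(L-D)$, with $0<D\le C$ and $x\in D$. As $D$ lies in a fibre, $D^2\le0<\frac12M\cdot D$.

\medskip
\emph{Step 3: the equality.} Let $\sigma:\cO_S(L-D)\to\cV$ be the inclusion. On the local cover at a point $y$ the reflexive pull-backs of our sheaves are free. There $\eta=(\eta_1,\eta_2)$ and $\sigma=(\sigma_1,\sigma_2)$ are pairs of functions with at most isolated common zeros, and $d=\eta_1\sigma_2-\eta_2\sigma_1$ is an equation of the pull-back of $D$. Write $I(\ ,\ )$ for the intersection multiplicity at the origin and set $\ell_y:=I(\sigma_1,\sigma_2)$. We know that $I(\eta_1,\eta_2)$ is $1$ for $y=x$ and $0$ otherwise.

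Along each component of $D$ we have $\eta=\rho\sigma$, for a nonzero rational section $\rho$ of the restriction of $M-D$. We compute $(M-D)\cdot D$ by counting zeros and poles of $\rho$, with the multiplicities of the components. After a general constant change of frame, neither $\eta_1$ nor $\sigma_1$ vanishes on a component of $\{d=0\}$; in particular they have no common factor. Then $\rho=\eta_1/\sigma_1$, and by the projection formula the contribution of $y$ is $(I(d,\eta_1)-I(d,\sigma_1))/g_y$. Since
$$I(d,\eta_1)=I(\eta_2,\eta_1)+I(\sigma_1,\eta_1),\qquad I(d,\sigma_1)=I(\sigma_2,\sigma_1)+I(\eta_1,\sigma_1),$$
this equals $(I(\eta_1,\eta_2)-\ell_y)/g_y$. Summing over $y$ gives \eqref{main}.

Near $y\ne x$ we have $\cV\cong\omega_S\oplus\cO_S(L)$. The two components of $\sigma$ define $D_y$ and $D$, which proves (1). In the situation of (2), $D$ is Cartier by (1), $\cV$ is locally free and $\sigma$ has no zeros. Then $\eta_{|D}=\rho\sigma$ for a regular section $\rho$ of $\cO_D(M-D)=L_{|D}\otimes\omega_D^{-1}$, whose zero scheme is the reduced point $x$. This proves (2).
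\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}\label{key}
Assume $(\star)$ and $\Bs|L|\ne\emptyset$, and let $S$ be as in Proposition \ref{surface}. Put $g:=\max\{g_y: y\in\Bs|L|\}$. If $Z$ is a point, assume $g\delta>4$. Then $g=1$, and every base point $x$ is a smooth point of an integral projective Cartier divisor $D\subset S$ with
$$A\cdot D=1,\qquad D^2=0,\qquad L_{|D}\cong\omega_D(x).$$
\end{proposition}

\begin{proof}
Choose a base point $x$ with $g_x=g$ and apply Proposition \ref{reider} to the Stein factorization of $S\to Z$; note that $M^2=\delta$ if $Z$ is a point. The right hand side of \eqref{main} is positive. By the maximality of $g$, this forces $\ell_y=0$ at every base point $y\in D$.

We claim that $\langle M,D\rangle_y=0$ for all $y\in D\setminus\{x\}$. Locally $M\sim-K_S$, so this is clear if $K_S$ is Cartier at $y$. If it is not, $y$ is a base point by Proposition \ref{surface}(3). Then $\ell_y=0$, so $D\sim-K_S$ near $y$, and the claim follows from Proposition \ref{surface}(4).

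Let $r$ be the index of $K_S$ at $x$. By \eqref{link} and the claim, $M\cdot D\in\frac1r\Z$. With \eqref{main} we get
$$\frac1r\le M\cdot D<\frac2g.$$
Since $r$ divides $g$, we have $r=g$. Thus $G_x$ is cyclic and $K_S$ generates the analytic local class group at $x$. By Proposition \ref{surface}(4) the form $\langle\ ,\ \rangle_x$ vanishes identically. On the other hand, once $G_x$ is diagonalized, the images of the two coordinate axes meet with multiplicity $1/g$. Therefore $g=1$ and $M\cdot D=1$.

It follows that $K_S$ is Cartier, and that the argument above applies to every base point $x$. Now $M$ is ample and Cartier, so $D$ is integral. Formula \eqref{main} becomes
\begin{equation}\label{half}
D^2=\sum_{y\ne x}\frac{\ell_y}{g_y}<\frac12 .
\end{equation}

Suppose that some $\ell_y$ is positive. By \eqref{half}, $y$ is singular, hence a Du Val point. Both $D$ and $D_y$ pass through $y$, and they are linearly equivalent near $y$. Let $P$ and $P'$ be the exceptional parts of their pull-backs to the minimal resolution of $y$. These have positive coefficients, $-P$ and $-P'$ are nef on the exceptional curves, and $P-P'$ is integral. Let $Q$ be the coefficientwise minimum of $P$ and $P'$. Then $Q\cdot E$ is a non-positive integer for every exceptional curve $E$, and it is nonzero for some $E$. As $E^2=-2$, the Cauchy-Schwarz inequality gives $-Q^2\ge\frac12$. Hence
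$$\frac{\ell_y}{g_y}=(D\cdot D_y)_y\ge-P\cdot P'\ge-Q^2\ge\frac12,$$
contrary to \eqref{half}. So all $\ell_y$ vanish and $D^2=0$. We conclude by Proposition \ref{reider}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Suppose that $\Bs|L|\ne\emptyset$. Since $\dim Z\ge2$, the map $S\to f(S)$ is generically finite. Every curve which it contracts has negative self-intersection, and this contradicts Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rest}.A]
If $D$ and $x$ are as in the statement, Riemann-Roch gives $h^0(\omega_D(x))=h^0(\omega_D)$, so $x$ is a base point. Conversely, let $x$ be a base point. Proposition \ref{key} provides the curve $D$, which is Gorenstein because $K_S$ and $D$ are Cartier. It also shows that $S$ is smooth along $\Bs|L|$. A variety is smooth wherever one of its Cartier divisors is, so the same holds for $X$ and for a general member of $|L|$.

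Now let $Z$ be a curve and $F$ the fibre through $x$. We may take $S$ general with respect to $F$. Since $D^2=0$ and $F\cap S$ is connected, Zariski's lemma shows that $D$ is the support of $F\cap S$. A second base point $x'\in F$ would therefore give the same curve, and $\cO_D(x)\cong\cO_D(x')$. Then $D\cong\PP^1$ and $L\cdot D=-1$, which is absurd.

So $|L|$ is free on $F\setminus\{x\}$. By Bertini's theorem, distinct components of $F_{\mathrm{red}}$ meet $S$ in generically reduced curves without common components. Hence $F$ has a single component $F_0$, and $A\cdot L^{n-2}\cdot F_0=A\cdot D=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rest}.B]
If $g\delta>4$, Proposition \ref{key} would give $g=1$ and so $\delta>4$. Thus $g_x\delta\le4$ at every base point $x$. The quotient singularities with $2\le g_x\le4$ are $A_1$, $A_2$, $A_3$, $\frac13(1,1)$ and $\frac14(1,1)$. At a point $\frac13(1,1)$ we have $\langle K_S,K_S\rangle_x=\frac43\neq0$ in $\Q/\Z$, so this case is excluded by Proposition \ref{surface}(4).
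\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Bertini's theorem we may assume $\Bs|L|\ne\emptyset$, so that $\dim Z\le1$. Part (1) is Lemma \ref{slice}(2) if $n\ge4$. If $n=3$ then $X'=S$, and we combine that lemma with Theorem \ref{rest}.

For (2), write $\tau-n+3=p/q$ in lowest terms, so that $A\equiv\frac pqL$. In case A the equality $A\cdot D=1$ gives $p=1$. In case B we have $p^2L^n=q^2\delta$, so $p^2$ divides $\delta$ and $p\le2$.
\end{proof}

\begin{remark}
Suppose that $Z$ is a curve, that $f$ is supported by $K_X+\tau L$ with $\tau>n-3$, and that the fibre $mF_0$ contains a base point. Then $\tau=n-3+1/q$, where $q=L\cdot D=2p_a(D)-1$ is odd. On the general fibre, $A^2\cdot L^{n-3}=m/q$ is an integer. In particular, if the fibre $mF_0$ is reduced, then $\tau=n-2$ and the general fibre is a del Pezzo variety of degree one.
\end{remark}

\begin{remark}
Theorem \ref{free} also gives information for small nef-values. Let $X$ be canonical and $f$ birational, supported by $K_X+\tau L$ with $\tau>0$. If $\Bs|L|\ne\emptyset$, then
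$$e:=\dim f(\Bs|L|)\le n-3-\tau.$$
Indeed, cut with $e$ general hyperplane sections of $Z$. A base point survives, since $H^1(L)=0$ at each step. We have $n-e\ge3$ by \cite[Theorem 5.1]{AW93}, and Theorem \ref{free} gives $\tau\le n-e-3$.
\end{remark}

\medskip
We turn to the examples; the first three share one construction. Let $\C^*$ act on an affine space, with coordinates $x_i,u,v$ of positive weight and $t_j$ of negative weight. Let $R=\bigoplus_{k\in\Z}R_k$ be the coordinate ring of a homogeneous hypersurface $\{\Phi=0\}$, and let $U\subset\Spec R$ be the open set where $(x,u,v)\ne0$. Consider
$$f:X=U/\C^*=\mathrm{Proj}\bigoplus_{k\ge0}R_k\longrightarrow Z=\Spec R_0.$$
In each of our cases $R$ is normal, the action is free in codimension one, and $f$ is birational and contracts $\{t=0\}$ to a point. We have $H^0(X,\cO(k))=R_k$ and $K_X=\cO(\deg\Phi-w)$, where $w$ is the sum of all weights. We take $L=\cO(k)$, with $k$ divisible by the orders of all stabilizers and such that no monomial in $u,v$ has degree $k$. Then $L$ is ample and Cartier, and the point $\{x=t=0\}$ of $X$ is a base point.

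\begin{example}[$\tau=n-3$]
Give $(x_1,\dots,x_{n-1},u,v,t)$ the weights $(1,\dots,1,2,3,-1)$, and take
$$\Phi=v^2+u^3+\sum x_i^6,\qquad L=\cO(1).$$
Here $X$ is smooth and $K_X=\cO(3-n)$.
\end{example}

\begin{example}[Log terminal singularities]
With weights $(3,\dots,3,2,5,-1)$, take
$$\Phi=v^2+u^5+t^2\sum x_i^4,\qquad L=\cO(3).$$
Singular points of $U$ and nontrivial stabilizers occur only on $\{u=v=t=0\}$, where the stabilizer is $\mu_3$. Up to a smooth factor, $U$ is there $\{v^2+u^5+t^2=0\}$ or $\{v^2+u^5+t^2y=0\}$. These are a Du Val and a compound Du Val singularity, so $U$ is canonical and $X$ is log terminal. Since $K_X=\cO(7-3n)$, we have $\tau=n-\frac73>n-3$.
\end{example}

\begin{example}[Fibres of dimension less than $\tau+2$]
Give $(x_1,x_2,u,v,t_1,t_2)$ the weights $(5,5,2,7,-1,-2)$, and take
$$\Phi=v^2+u^7+x_1x_2u^2+t_1(x_1^3+x_2^3),\qquad L=\cO(5).$$
Then $f$ is a small contraction of a fourfold with $K_X=\cO(-2)$. So $\tau=\frac25$, and the nontrivial fibre has dimension $2<\tau+2$.

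Let us check that $X$ is terminal. The variety $U$ is singular only where $u=v=t_1=x_1^3+x_2^3=0$, and there it is the product of a threefold node and a smooth factor. Nontrivial stabilizers occur only over the line $\{u=v=t=0\}\subset X$. At its points with $x_1^3+x_2^3\ne0$, we find the terminal singularity $\C\times\frac15(2,2,3)$. At the other three points $X$ is the toric singularity
$$\{u'v'+t_1y=0\}\subset\C^5_{u',v',t_1,y,t_2}\big/\tfrac15(2,2,4,0,3).$$
A toric divisorial valuation $\nu$ has log discrepancy $\nu(u')+\nu(v')+\nu(t_2)$. If its values are congruent to $\frac j5(2,2,4,0,3)$ with $5\nmid j$, this is at least $2\{\frac{2j}5\}+\{\frac{3j}5\}>1$, where braces denote fractional parts. If its values are integers, $\nu$ has the same discrepancy as on the cover, which is terminal.
\end{example}

\begin{example}[$\dim Z\le1$]
Let $P\subset\PP(1,\dots,1,2,3)$ be a general sextic of dimension at least two, so that $|\cO_P(1)|$ has one base point. The projection $P\times\mathbb A^1\to\mathbb A^1$ has $\tau=n-2$, and thus Theorem \ref{free} fails for $\dim Z=1$. For $X=P$ we have $A=2L$ and $\delta=4$. No curve has $A\cdot D=1$, so the bound $\delta\ge5$ in Theorem \ref{rest}.A is optimal.

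Multiple fibres occur as well. Let $P'=\{w^2=x_0^4+\dots+x_{n-1}^4\}\subset\PP(1,\dots,1,2)$, and let $X$ be the quotient of $P'\times\mathbb A^1_t$ by the involution which changes the signs of $x_0$, $w$ and $t$. Its singularities are transversally of type $\frac12(1,1,1)$, and $\cO(1)$ descends to a Cartier divisor $L$ with $\tau=n-2$. The module of sections is generated by $tx_0,x_1,\dots,x_{n-1}$. So there is exactly one base point, and it lies in the double fibre.

Finally, both exceptions in Corollary \ref{cor}(1) are needed. On a general $X_{12}\subset\PP(1,1,1,4,6)$ with $L=\cO(2)$ we have $\delta=1$. The general member of $|L|$ passes through the point $\frac12(1,1,1)$ and has a singularity $\frac14(1,1)$ there. The intersection of a general sextic in $\PP(1,1,1,1,2,3)$ with a general quadric in the first four variables is a terminal Fano threefold with $\delta=2$ for $L=-K_X$. Its general anticanonical divisor has a node \cite{Me99}.
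\end{example}

\begin{thebibliography}{CFHR99}

\bibitem[Am99]{Am99} F. Ambro, \emph{Ladders on Fano varieties}, J. Math. Sci. (New York) 94 (1999), 1126--1135.

\bibitem[An18]{An18} M. Andreatta, \emph{Lifting weighted blow-ups}, Rev. Mat. Iberoam. 34 (2018); arXiv:1609.00156.

\bibitem[AT16]{AT16} M. Andreatta, L. Tasin, \emph{Local Fano-Mori contractions of high nef-value}, Math. Res. Lett. 23 (2016); arXiv:1405.5353.

\bibitem[AW93]{AW93} M. Andreatta, J. A. Wi\'sniewski, \emph{A note on nonvanishing and applications}, Duke Math. J. 72 (1993), 739--755.

\bibitem[CFHR99]{CFHR99} F. Catanese, M. Franciosi, K. Hulek, M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999), 185--220.

\bibitem[Fu11]{Fu11} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011), 727--789.

\bibitem[FG12]{FG12} O. Fujino, Y. Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. 61 (2012), 255--264.

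\bibitem[HX13]{HX13} C. D. Hacon, C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013), 161--195.

\bibitem[JR06]{JR06} P. Jahnke, I. Radloff, \emph{Gorenstein Fano threefolds with base points in the anticanonical system}, Compos. Math. 142 (2006), 422--432.

\bibitem[Ka00]{Ka00} Y. Kawamata, \emph{On effective non-vanishing and base-point-freeness}, Asian J. Math. 4 (2000), 173--181.

\bibitem[KMM94]{KMM94} S. Keel, K. Matsuki, J. McKernan, \emph{Log abundance theorem for threefolds}, Duke Math. J. 75 (1994), 99--119.

\bibitem[Ko92]{Ko92} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque 211 (1992).

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[La99]{La99} A. Langer, \emph{Adjoint linear systems on normal surfaces}, I and II, J. Algebraic Geom. 8 (1999) and 9 (2000).

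\bibitem[Me99]{Me99} M. Mella, \emph{Existence of good divisors on Mukai varieties}, J. Algebraic Geom. 8 (1999), 197--206.

\bibitem[Re88]{Re88} I. Reider, \emph{Vector bundles of rank 2 and linear systems on algebraic surfaces}, Ann. of Math. 127 (1988), 309--316.

\bibitem[Sa90]{Sa90} F. Sakai, \emph{Reider-Serrano's method on normal surfaces}, in: Algebraic geometry (L'Aquila, 1988), Lecture Notes in Math. 1417, Springer, 1990.

\bibitem[Sh89]{Sh89} K.-H. Shin, \emph{3-dimensional Fano varieties with canonical singularities}, Tokyo J. Math. 12 (1989), 375--385.

\end{thebibliography}

\end{document}
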